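\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Norm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Doubly twisted Thue and Thue--Mahler equations]
{Resolution Of Doubly Twisted Thue And Thue--Mahler Equations With Large Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda_0,\lambda_1,\lambda_2$ be the roots of $X^3-(n-1)X^2-(n+2)X-1$.
Hilgart, Premstaller and Ziegler solved the twisted Thue equations
$\Nm(X-\lambda_0^sY)=\pm1$. For every $n\geq 10^9$ we solve the equations
$$\Nm(X-\lambda_0^s\lambda_1^tY)=m$$
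with arbitrary exponents $(s,t)\neq(0,0)$. Here $m$ is any integer with $|m|\leq 2n$,
or any integer composed of primes from an explicit set of density $2/3$.
We also determine all triples of units of $\ZZ[\lambda_0]$ that are linearly dependent
over $\QQ$. No computer search is used. The range $0\leq n<10^9$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

Baker's method solves any single Thue equation, but an infinite family requires
estimates that are uniform in the parameters. The classical example is
\begin{equation}\label{eq-thomas}
F_n(X,Y)=X^3-(n-1)X^2Y-(n+2)XY^2-Y^3=\pm1 .
\end{equation}
Thomas \cite{thomas} solved it for $n\geq1.365\cdot10^7$, and Mignotte \cite{mignotte}
for the remaining $n$. Right-hand sides up to $2n+1$ were treated by Mignotte,
Peth\H{o} and Lemmermeyer \cite{mpl}, and the divisors of
$$\Delta=n^2+n+7$$
by Hoshi \cite{hoshi}.

Let $n\geq0$. We write the roots of $F_n(X,1)$ as
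$$\lambda_0=\lambda>n,\qquad \lambda_1=-\frac1{\lambda+1},\qquad
\lambda_2=-\frac{\lambda+1}{\lambda},$$
and we denote by $\Nm$ and $\Tr$ the norm and trace of the cyclic cubic field
$K=\QQ(\lambda)$. Levesque and Waldschmidt \cite{lw} introduced the forms
$$F_{n,s,t}(X,Y)=\Nm(X-\lambda_0^s\lambda_1^tY),\qquad (s,t)\neq(0,0).$$
Up to sign, $\lambda_0^s\lambda_1^t$ runs through all irrational units of $\ZZ[\lambda]$.
Replacing $n$ by $-n-1$ inverts the roots, so negative $n$ give no further forms.

For $t=0$, Levesque and Waldschmidt bounded the non-trivial solutions of
$F_{n,s,t}=\pm1$ effectively, and Hilgart, Premstaller and Ziegler \cite{hpz} found
all of them. For two exponents, Levesque and Waldschmidt conjectured a bound for the
solutions of $|F_{n,s,t}|\leq m$ in terms of $m$. Hilgart and Ziegler treated $m=1$ when
$(s,t)$ stays away from three lines \cite{hz1}, and when $s,t$ are not too large compared
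with $n$ \cite{hz2}. Lu \cite{lu} studied these equations through weighted unit
equations and extended the list of known solutions.

We solve the equations for all $(s,t)$ in an explicit range of $n$, and we allow
infinitely many right-hand sides. Let $S_n$ be the set of primes that neither split in
$K$ nor divide the index of $\ZZ[\lambda]$ in the maximal order. This set contains $2$
and has density $2/3$. If $\Delta$ is squarefree, the index is $1$, and $S_n$ consists of
all inert and all ramified primes.

\begin{theorem}\label{theo-main}
Let $n\geq10^9$ and $(s,t)\neq(0,0)$, let $x,y$ be non-zero integers, and put
$m=F_{n,s,t}(x,y)$. Suppose that $|m|\leq2n$, or that every prime factor of $m$ lies in
$S_n$. Then we are in one of the following cases:
$$\begin{array}{c|c|c}
(s,t)& y & m\\ \hline
\pm(1,0),\ \pm(0,1),\ \pm(1,1) & -x & -x^3\\
(-1,1),\ (-1,-2),\ (2,1) & x & -\Delta x^3\\
(1,-1),\ (1,2),\ (-2,-1) & x & \Delta x^3
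\end{array}$$
In particular, the only solutions of $F_{n,s,t}(X,Y)=\pm1$ are $(\pm1,0)$ and $(0,\pm1)$,
together with $(\pm1,\mp1)$ for the six pairs $(s,t)$ in the first row.
\end{theorem}

The bound $2n$ is best possible, since $F_n(1,1)=-(2n+1)$. Under the second hypothesis
$m$ is unbounded; for instance, the theorem solves $F_{n,s,t}(X,Y)=\pm2^k$ in the
unknowns $X,Y,s,t,k$. The conjecture of Levesque and Waldschmidt gives no bound for the
solutions of such an equation.

We deduce Theorem~\ref{theo-main} from a statement on linear relations with arbitrary
rational coefficients. Reading indices modulo $3$, put
$$\delta_i=\lambda_{i+1}-\lambda_{i+2},\qquad
G=\QQ^\times\cdot\langle\delta_0,\delta_1,\delta_2\rangle\subset K^\times .$$
The group $G$ contains all units of $\ZZ[\lambda]$, and we have the relations
$$\delta_0+\delta_1+\delta_2=0,\qquad \delta_j^3-\Delta\delta_j+\Delta=0 .$$

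\begin{theorem}\label{theo-three}
Let $n\geq10^9$. Let $u,v,w\in G$ be linearly dependent over $\QQ$, and suppose that no
two of them have a rational quotient. Then, up to order, rational factors and a common
factor from $G$, the triple $(u,v,w)$ equals $(\delta_0,\delta_1,\delta_2)$ or
$(\delta_j^3,\delta_j,1)$ for some $j$.
\end{theorem}

\begin{cor}\label{cor-forms}
Let $n\geq10^9$. Three distinct units of norm $1$ in $\ZZ[\lambda]$ are linearly
independent over $\QQ$, unless they are
$\varepsilon,\ \varepsilon\lambda,\ -\varepsilon(\lambda+1)$ for a unit $\varepsilon$.
Consequently, if $\gamma_1,\gamma_2\in\ZZ[\lambda]$ are linearly independent, then the
form $\Nm(\gamma_1X+\gamma_2Y)$ represents $1$ at most twice, unless it is
$\mathrm{GL}_2(\ZZ)$-equivalent to $F_n$.
\end{cor}

The special relation $\varepsilon_1+\varepsilon_2\in\ZZ$ was studied by Vukusic and
Ziegler \cite{vz}, and solved in all cyclic cubic fields by Tinkov\'a, Visser and
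Yatsyna \cite{tvy}. Once the identical relations are known, the bounded height theorem
of Amoroso, Masser and Zannier \cite{amz} gives Theorem~\ref{theo-three} for $n$ beyond
some effective constant. Their method produces very large numbers: for an equation with
four terms they quote the height bound $2^{856}$, and our equation has six terms.
What we contribute is the complete list of solutions together with the explicit range.

We do not reach all $n$. For $0\leq n<10^9$ the problem with two exponents is not solved
here, and the table in \cite{hpz} shows that further solutions occur for small $n$.

Siegel's identity says that two monomials in $\delta_0,\delta_1,\delta_2$ have the same
trace. We solve this equation in two steps.
\begin{itemize}
\item In Section~\ref{sec-trace} we bound the degree of the monomials by $2\cdot10^4$.
As in \cite{hpz}, Laurent's estimate for two logarithms limits the cancellation between
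two terms. Cancellation between three terms of comparable size, the situation avoided in
\cite{hz1}, is excluded by a theorem of Lettl, Peth\H{o} and Voutier together with the
lower bound of Proposition~\ref{prop-three}.
\item In Section~\ref{sec-small} we treat the remaining degrees by comparing two
coefficients of an expansion in $1/\lambda$, and we deduce the results above.
\end{itemize}

\section{Auxiliary results}

From now on $n\geq10^9$. Let $\sigma$ be the automorphism of $K$ with
$\sigma\lambda_i=\lambda_{i+1}$, and put
$$z=\frac1\lambda,\qquad \theta=1+z=-\lambda_2,\qquad L=\log\lambda>20.72 .$$
Note that $\theta<\lambda^{10^{-10}}$. Since $\lambda_1=\lambda^2-n\lambda-2$, the ring
$\ZZ[\lambda]$ has the basis $1,\lambda_0,\lambda_1$ and is stable under $\sigma$.
Direct computation gives
\begin{equation}\label{eq-delta}
\lambda_j=\frac{\delta_{j+2}}{\delta_j},\qquad
\delta_0\delta_1\delta_2=-\Delta,\qquad
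1-\delta_j=\frac{\lambda_{j+1}}{\lambda_j}=-\frac{\delta_j^3}{\Delta}.
\end{equation}

We use three known facts about $\ZZ[\lambda]$ and $F_n$.

\begin{theorem}\label{theo-known}\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Thomas \cite{thomas1979})} The numbers $\lambda_0,\lambda_1$ are
fundamental units of $\ZZ[\lambda]$.
\item[(b)] \textup{(Lemmermeyer and Peth\H{o} \cite{lp})} If $\beta\in\ZZ[\lambda]$ and
$|\Nm\beta|<2n+1$, then $\beta$ is a rational integer times a unit of $\ZZ[\lambda]$.
\item[(c)] \textup{(Lettl, Peth\H{o} and Voutier \cite[Theorem 3]{lpv})} Let $x,y$ be
coprime integers with $|F_n(x,y)|\leq k$, $-y/2<x\leq y$ and $y\geq 8k/(2n+1)$. Then
$$y^{2-\kappa}<17.78\cdot2.59^\kappa\,k,\qquad\text{where}\quad
\kappa=\frac{\log\sqrt\Delta+0.83}{\log(n+\frac12)-1.3}.$$
\end{enumerate}
\end{theorem}

Following Okazaki \cite{okazaki}, we regard $F_n$ as a multiple of the norm on the plane
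of trace zero. Part (c) then takes the following form.

\begin{lemma}\label{lem-trace-zero}
Let $\tau\in\ZZ[\lambda]$ be non-zero with $\Tr\tau=0$. If all conjugates of $\tau$ have
absolute value at most $Z$, then $|\tau|\geq\lambda^{-2}Z^{-1.11}$.
\end{lemma}

\begin{proof}
We first show that all integers $x,y$ satisfy
\begin{equation}\label{eq-lpv}
\max\{|x|,|y|\}^{0.89}\leq104\,|F_n(x,y)|.
\end{equation}
By homogeneity we may take $x,y$ coprime. The maps $(x,y)\mapsto(y,-x-y)$ and
$(x,y)\mapsto(-x,-y)$ preserve $|F_n(x,y)|$ and $\max\{|x|,|y|,|x+y|\}$. They move
$(x,y)$ into the sector $-y/2<x\leq y$, where this maximum is at most $2y$.
Put $k=|F_n(x,y)|$. We have $\kappa<1+2.131/19.42<1.11$ and $17.78\cdot2.59^{1.11}<52$.
By Theorem~\ref{theo-known}(c), either $y<8k/(2n+1)<k$ or $y^{0.89}<52k$.
This proves \eqref{eq-lpv}.

Now write $\tau=c+c_0\lambda_0+c_1\lambda_1$ with integers $c,c_0,c_1$. Then
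$$3\tau=3\tau-\Tr\tau=c_0(\delta_2-\delta_1)+c_1(\delta_0-\delta_2)
=x\delta_0-y\delta_2=\delta_0(x-\lambda y)$$
for some integers $x,y$. Hence $|\Nm\tau|=\frac{\Delta}{27}|F_n(x,y)|\geq|F_n(x,y)|$.
Let $W\leq Z$ be the largest absolute value of a conjugate of $\tau$. Since
$|\delta_i|<\lambda+2$, we have $W\leq\lambda\max\{|x|,|y|\}$. Thus \eqref{eq-lpv} gives
$W^{0.89}\leq104\lambda|\Nm\tau|\leq\lambda^2|\tau|W^2$.
\end{proof}

\subsection{Linear forms in logarithms}

Let $h$ denote the absolute logarithmic height. We need one case of
\cite[Corollary 2]{laurent}.

\begin{theorem}[Laurent]\label{theo-laurent}
Let $\alpha_1,\alpha_2>1$ be multiplicatively independent real algebraic numbers that
generate a field of degree $d$, and let
$\log A_i\geq\max\{h(\alpha_i),(\log\alpha_i)/d,1/d\}$. For positive integers $b_1,b_2$
put $b'=b_1/(d\log A_2)+b_2/(d\log A_1)$. Then
$$\log|b_2\log\alpha_2-b_1\log\alpha_1|\geq
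-17.9\,d^4\max\Big\{\log b'+0.38,\frac{30}d,1\Big\}^2\log A_1\log A_2 .$$
\end{theorem}

\begin{lemma}\label{lem-two}
Let $H\geq2\cdot10^4$, and let $(A,B)\neq(0,0)$ be integers with $|B|\leq H$. Then
$$|1\pm z^A\theta^B|\geq\lambda^{-H/10^4}.$$
\end{lemma}

\begin{proof}
Put $\ell=\log\theta$ and $\Lambda=B\ell-AL$. By Theorem~\ref{theo-known}(a) we have
$\Lambda\neq0$. It suffices to bound $|1-e^\Lambda|$. If $|\Lambda|\geq\ell$, then
$|1-e^\Lambda|\geq1/(\lambda+1)>\lambda^{-2}$, which is enough.

Suppose that $|\Lambda|<\ell$. Then $A$ and $B$ are non-zero and have the same sign.
Since $1/\ell>\lambda+\frac13$, we get
$$H\geq|B|>|A|L/\ell-1>|A|\lambda L\geq\lambda L .$$
We apply Theorem~\ref{theo-laurent} to $\lambda$ and $\theta$, with $d=3$ and
$\log A_1=\log A_2=\frac13\log(\lambda+1)$. Here $b'<H/10$ and $\log H>10$, so
$\log|\Lambda|\geq-162L^2(\log H)^2$. As $(\log H)^2/H$ is decreasing,
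$$\frac{-\log|\Lambda|}{HL}\leq\frac{162\,(\log(\lambda L))^2}{\lambda}<0.92\cdot10^{-4}.$$
The claim follows from $|1-e^\Lambda|\geq|\Lambda|/2$.
\end{proof}

\subsection{Sums of three units}

We now construct simultaneous Pad\'e approximations to powers of $\theta$. Such
approximations to binomial functions go back to Mahler \cite{mahler}. Their use with
large integer exponents follows the idea of Beukers \cite{beukers1,beukers2}, who worked
with a single binomial function.

Let $N\geq2000$ and $\omega_1,\omega_2,\omega_3$ be integers with
\begin{equation}\label{eq-omega}
\omega_1=0,\qquad N<\omega_{j+1}-\omega_j\leq6.8N\quad(j=1,2),\qquad \omega_3\leq9.6N.
\end{equation}
For $i,j\in\{1,2,3\}$ define
\begin{align}
g_i(k)&=\prod_{l=1}^3\binom{k-\omega_l+N}{N}\cdot\prod_{l\neq i}(k-\omega_l),\notag\\
P_{ij}(X)&=(1-X)^{3N+3}\sum_{r\geq0}g_i(\omega_j+r)X^r\qquad(|X|<1).\label{eq-P}
\end{align}

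\begin{lemma}\label{lem-pade}
The $P_{ij}$ lie in $\ZZ[X]$, and $\det(P_{ij})=c\,(1-X)^{6N+6}$ with $c\neq0$. Moreover,
\begin{equation}\label{eq-rem}
X^{\omega_j}P_{ij}(X)-X^{\omega_3}P_{i3}(X)
=(1-X)^{3N+3}\sum_{\omega_j\leq k<\omega_3}g_i(k)X^k,
\end{equation}
and for $|X|>1$ we have
\begin{equation}\label{eq-inf}
P_{ij}(X)=-(1-X)^{3N+3}\sum_{r\geq0}g_i(\omega_j-N-1-r)X^{-N-1-r}.
\end{equation}
\end{lemma}

\begin{proof}
For a polynomial $g$ of degree $M$, the series $\sum_{r\geq0}g(r)X^r$ is a rational
function with denominator $(1-X)^{M+1}$. Its expansion at infinity is
$-\sum_{r\geq1}g(-r)X^{-r}$. The polynomial $g_i$ has degree $3N+2$, is integer valued,
and vanishes at $\omega_j-1,\dots,\omega_j-N$. This gives $P_{ij}\in\ZZ[X]$, formula
\eqref{eq-inf} and $\deg P_{ij}\leq2N+2$. Formula \eqref{eq-rem} follows from
\eqref{eq-P}.

The determinant has degree at most $6N+6$, and by \eqref{eq-rem} it is divisible by
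$(1-X)^{6N+6}$. At $X=0$ the matrix is $(g_i(\omega_j))$. This matrix is diagonal, and its
diagonal entries are non-zero because $\omega_{j+1}-\omega_j>N$.
\end{proof}

\begin{lemma}\label{lem-g}
Let $k$ be an integer.
\begin{enumerate}
\item[(a)] If $0\leq k<\omega_3$, then $|g_i(k)|\leq(9.6N)^2(77e^3)^N$.
\item[(b)] If $k=\omega_j+r$ or $k=\omega_j-N-1-r$ with $r\geq0$, then
$$|g_i(k)|\leq121N^2(74e^2)^N\binom{r+N}{N}2^r .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k'=k+\frac{N+1}2$, and note that $\frac{N+1}2<0.51N$. Among the integers
$k-\omega_l+1,\dots,k-\omega_l+N$, either one is zero or all have the same sign.
The inequality of arithmetic and geometric means and $N!\geq(N/e)^N$ give
\begin{equation}\label{eq-amgm}
\left|\binom{k-\omega_l+N}{N}\right|\leq\left(\frac{e\,|k'-\omega_l|}{N}\right)^N .
\end{equation}

(a) Suppose that $k'$ lies in $[\omega_1,\omega_2]$ or in $[\omega_2,\omega_3]$, at
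distance $vN$ from $\omega_1$ or from $\omega_3$, respectively. Then $0\leq v\leq6.8$ and
$$N^{-3}\prod_l|k'-\omega_l|\leq v(6.8-v)(9.6-v)<77;$$
the maximum of this cubic is $76.4\ldots$, at $v=2.61\ldots$. If $k'>\omega_3$, the left
side is at most $0.51\cdot7.31\cdot10.11<77$. The two remaining linear factors of $g_i$
are at most $9.6N$ in absolute value.

(b) The binomial coefficient with $l=j$ has absolute value $\binom{r+N}N$. By
\eqref{eq-amgm}, the other two contribute at most
$$e^{2N}(7.31+r/N)^N(10.11+r/N)^N\leq(74e^2)^Ne^{r/4}.$$
The linear factors contribute at most $(11N+r)^2\leq121N^2e^{r/4}$, and $e^{1/2}<2$.
\end{proof}

\begin{prop}\label{prop-three}
Let $N\geq 2000$, assume \eqref{eq-omega}, and let $c_j=\pm z^{d_j}$ with integers
$0\leq d_j\leq0.002N$. Then
$$|c_1\theta^{\omega_1}+c_2\theta^{\omega_2}+c_3\theta^{\omega_3}|>\lambda^{-2.83N}.$$
\end{prop}

\begin{proof}
Call the sum $\Sigma$. The unit $q=1/\theta$ satisfies
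$$0<1-q<z,\qquad\sigma q=-z,\qquad\sigma^2q=\lambda+1 .$$
By Lemma~\ref{lem-pade} the matrix $(P_{ij}(q))$ is invertible. So for some $i$,
$$\Phi=\sum_{j=1}^3c_jP_{ij}(q)$$
is a non-zero element of $\ZZ[\lambda]$. We estimate its three conjugates.

By \eqref{eq-rem},
\begin{equation}\label{eq-phi}
\Phi=\Sigma\cdot q^{\omega_3}P_{i3}(q)
+(1-q)^{3N+3}\sum_{j=1}^2c_j\sum_{\omega_j\leq k<\omega_3}g_i(k)q^{k-\omega_j}.
\end{equation}
Put $M=3N+2$. For $k\geq\omega_3$ we have
$$0\leq g_i(k)\leq\frac{(k+N)^M}{N!^3}\leq\frac{M!}{N!^3}\binom{k+N+M}{M}.$$
Summing the binomial series in \eqref{eq-P}, we get
$$0\leq q^{\omega_3}P_{i3}(q)\leq\theta^N\frac{M!}{N!^3}
\leq\theta^N(3N+2)^2\,27^N\leq e^{3.31N}.$$
By Lemma~\ref{lem-g}(a), the second summand in \eqref{eq-phi} has absolute value at most
$2(9.6N)^3(77e^3)^Nz^{3N}$. Since $N\geq2000$, it follows that
$$|\Phi|\leq e^{3.31N}|\Sigma|+e^{7.37N}\lambda^{-3N}.$$

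Next put $C=121N^2(74e^2)^N(1-2z)^{-N-1}$. Inserting Lemma~\ref{lem-g}(b) into
\eqref{eq-P} and \eqref{eq-inf} gives
$$|P_{ij}(-z)|\leq\theta^{3N+3}C,\qquad|P_{ij}(\lambda+1)|\leq\lambda^{2N+2}C .$$
We have $|\sigma c_j|\leq(\lambda\theta)^{0.002N}$ and $|\sigma^2c_j|\leq1$.
Also $\log(74e^2)<6.305$ and $\log(363N^2)<0.011N$. Hence
$$|\sigma\Phi|\leq e^{6.32N}\lambda^{0.002N},\qquad
|\sigma^2\Phi|\leq e^{6.32N}\lambda^{2.001N}.$$
If $|\Sigma|\leq\lambda^{-2.83N}$, then $L>20.72$ yields
$$1\leq|\Nm\Phi|\leq\big(e^{15.95}\lambda^{-0.827}\big)^N
+\big(e^{20.01}\lambda^{-0.997}\big)^N<e^{-N}+e^{-N/2}<1,$$
a contradiction.
\end{proof}

\section{The trace equation}\label{sec-trace}

For $a=(a_0,a_1,a_2)\in\ZZ^3$ write
$\delta^a=\delta_0^{a_0}\delta_1^{a_1}\delta_2^{a_2}$. We call $a_0+a_1+a_2$ the degree
of this monomial. Its conjugates are the monomials that belong to the cyclic shifts of $a$.

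If $u,v,w\in K$ are linearly dependent over $\QQ$, the determinant of their conjugates
vanishes. This is Siegel's identity, which we write as
\begin{equation}\label{eq-siegel}
\Tr\xi=\Tr\eta,\qquad\text{where}\quad
\xi=u\,\sigma(v)\,\sigma^2(w),\quad\eta=u\,\sigma^2(v)\,\sigma(w).
\end{equation}
If $u,v,w$ are monomials, then $\xi$ and $\eta$ are monomials of the same degree.
We shall therefore prove the following.

\begin{theorem}\label{theo-trace}
Let $n\geq10^9$. Let $\delta^a$ and $\delta^b$ have the same degree and the same trace,
and suppose that $b$ is not a cyclic shift of $a$. Then, after subtracting the same
multiple of $(1,1,1)$ from both vectors, shifting each of them and possibly
interchanging them,
$$(a,b)=\big((1,1,1),(3,0,0)\big)\qquad\text{or}\qquad(a,b)=\big((3,1,0),(3,0,1)\big).$$
\end{theorem}

Let $a,b$ be as in the theorem. Since $\delta_0\delta_1\delta_2$ is rational, we may assume
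that the smallest of their six entries is $0$. Let $H\geq1$ be the common degree.
By \eqref{eq-delta} we have $\delta_0/\delta_2=z$ and $\delta_1/\delta_2=-\theta$.
After division by $\delta_2^H$, the equality of the traces becomes
\begin{equation}\label{eq-trace}
\sum_{i=0}^2z^{a_i}(-\theta)^{a_{i+1}}-\sum_{i=0}^2z^{b_i}(-\theta)^{b_{i+1}}=0 .
\end{equation}
A term in which $z$ has exponent $c$ has absolute value between $z^c$ and $z^c\theta^H$.

\subsection{Finding an upper bound}

\begin{lemma}\label{lem-shape}
Let $H>2\cdot10^4$. After shifting and possibly interchanging $a$ and $b$, we have
$$a_0,\,b_0,\,b_1\leq0.0002H,\qquad b_2\geq0.9996H .$$
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_6$ be the six terms of \eqref{eq-trace}, with their signs, in order of
non-increasing absolute value. Then $|v_1|\geq1$.

Suppose that $v_1$ and $v_2$ have the same exponents of $z$ and of $\theta$. Two
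consecutive entries of a vector with sum $H$ determine the third. So either $b$ is a shift
of $a$, or $v_1$ and $v_2$ both come from the vector $(H/3,H/3,H/3)$. The first case is
excluded by assumption, and the second by $|v_1|\geq1$.

Hence Lemma~\ref{lem-two} gives $|v_1+v_2|\geq\lambda^{-H/10^4}$, and \eqref{eq-trace}
gives $|v_3|\geq\frac14\lambda^{-H/10^4}$. The exponents of $z$ in $v_1,v_2,v_3$ are
therefore at most
$$10^{-4}H+10^{-10}H+\frac{\log4}{L}<0.0002H .$$
These three exponents cannot all belong to one vector, since its entries sum to $H$.
So two belong to one vector and one to the other.
\end{proof}

\begin{lemma}\label{lem-middle}
In the situation of Lemma~\ref{lem-shape} we have
$$0.2958H\leq a_1,\,a_2\leq0.704H .$$
\end{lemma}

\begin{proof}
Let $a'$ be a shift of $a$ that begins with $\max\{a_1,a_2\}$, let $b'=(b_2,b_0,b_1)$,
and put
$$\tau=\frac{\delta^{a'}-\delta^{b'}}{\Delta^{\lfloor H/3\rfloor}},\qquad
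\mu=\min\big\{b_2,\max\{a_1,a_2\}\big\}.$$
By \eqref{eq-delta}, the $\delta_i$ are associated in $\ZZ[\lambda]$, and $\Delta$ is
associated to $\delta_0^3$. Thus $\tau\in\ZZ[\lambda]$. Its trace is zero. It is non-zero,
because $a'\neq b'$ and $z,\theta$ are multiplicatively independent.

We have $\delta_2^3/\Delta=\lambda^2/(\lambda+1)<\lambda$ and $0<\delta_2<\lambda+1$, so
$\delta_2^H/\Delta^{\lfloor H/3\rfloor}\leq\lambda^{H/3+2}$. All conjugates of $\tau$ are
therefore bounded by $Z=2\theta^H\lambda^{H/3+2}$, and $|\tau|\leq Zz^\mu$.
Lemma~\ref{lem-trace-zero} yields $\lambda^\mu\leq\lambda^2Z^{2.11}$, whence
$$\mu\leq2+2.11\left(\frac H3+10^{-10}H+2.04\right)<0.704H .$$
Since $b_2\geq0.9996H$, this proves the upper bound. The lower bound follows from
$a_1+a_2\geq0.9998H$.
\end{proof}

\begin{prop}\label{prop-bound}
We have $H\leq2\cdot10^4$.
\end{prop}

\begin{proof}
Suppose not, and arrange $a,b$ as in Lemma~\ref{lem-shape}. By Lemma~\ref{lem-middle},
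the three terms of \eqref{eq-trace} that contain $z^{a_1}$, $z^{a_2}$ and $z^{b_2}$ are
each at most $\theta^Hz^{0.2958H}$ in absolute value. Dividing the other three by
$\theta^{b_1}\geq1$, we find that, for suitable signs,
\begin{equation}\label{eq-small}
\big|z^{b_0}\pm z^{a_0}\theta^{a_1-b_1}\pm z^{b_1}\theta^{b_2-b_1}\big|
\leq3\theta^Hz^{0.2958H}\leq z^{0.2956H}.
\end{equation}
Put $N=\lceil H/9.6\rceil>2000$ and $(\omega_1,\omega_2,\omega_3)=(0,\,a_1-b_1,\,b_2-b_1)$.
Then $\omega_3\leq H\leq9.6N$. Both differences $\omega_{j+1}-\omega_j$ lie between
$0.2956H$ and $0.7042H$, and
$$0.2956H>2.837(N-1)>2.83N,\qquad0.7042H<6.8N .$$
So \eqref{eq-omega} holds. Moreover $a_0,b_0,b_1\leq0.002N$. Now \eqref{eq-small}
contradicts Proposition~\ref{prop-three}.
\end{proof}

\section{Solving the remaining equations}\label{sec-small}

\subsection{Small degrees}

\begin{proof}[Proof of Theorem~\ref{theo-trace}]
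By Proposition~\ref{prop-bound} we have $1\leq H\leq2\cdot10^4$. For $0\leq k\leq H$,
Taylor's formula gives
$$0\leq\lambda\theta^k-\lambda-k\leq\tfrac12k^2z\,\theta^k<0.21,\qquad
0\leq\theta^k-1<10^{-4},\qquad z\theta^k<10^{-4}.$$
Define the integers
$$A(a)=\sum_{a_i=0}(-1)^{a_{i+1}},\qquad
B(a)=\sum_{a_i=0}(-1)^{a_{i+1}}a_{i+1}+\sum_{a_i=1}(-1)^{a_{i+1}} .$$
At most two entries of $a$ vanish, so
$$\Big|\lambda\sum_{i=0}^2z^{a_i}(-\theta)^{a_{i+1}}-A(a)\lambda-B(a)\Big|<0.43,$$
and likewise for $b$. Since $|B(a)|,|B(b)|\leq H+3$, equation \eqref{eq-trace} implies
first $A(a)=A(b)$ and then $B(a)=B(b)$. In particular, the numbers of zero entries of $a$
and of $b$ have the same parity. We may assume that $a$ has a zero entry.

Suppose that $a$ has two zero entries, say $a=(0,0,H)$. As $b$ is not a shift of $a$, it
has no zero entry. Thus $H\geq3$, $A(b)=0$ and $|B(b)|\leq3$. On the other hand
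$|B(a)|=H$. Hence $H=3$ and $b=(1,1,1)$, which is the first exceptional pair.

Otherwise we may assume that $a=(0,k,H-k)$ and $b=(0,k',H-k')$ with $1\leq k<k'\leq H-1$.
Here $A(a)=(-1)^k$ and $A(b)=(-1)^{k'}$, so $k'-k$ is even. The product $A(a)B(a)$ equals
$k$ if $k>1$, and differs from $k$ by $1$ if $k=1$. Similarly, $A(b)B(b)$ equals $k'$ if
$k'<H-1$, and differs from $k'$ by $1$ if $k'=H-1$. The two products can only be equal if
$k=1$ and $k'=H-1=3$. This is the second exceptional pair.
\end{proof}

\subsection{Linear relations}

Let $\zeta$ be a primitive cube root of unity. A monomial $\delta^a$ is fixed by $\sigma$
only if $a_0=a_1=a_2$. Therefore $\delta_i\mapsto\zeta^i$ defines an isomorphism
$\gamma\mapsto[\gamma]$ from $G/\QQ^\times$ onto the additive group $\ZZ[\zeta]$, and
$[\sigma\gamma]=\zeta[\gamma]$. By \eqref{eq-delta} and Theorem~\ref{theo-known}(a), the
units of $\ZZ[\lambda]$ lie in $G$ and are mapped into the ideal $(1-\zeta)$. Consequently,
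\begin{equation}\label{eq-nonunit}
\text{no unit of $\ZZ[\lambda]$ is a rational multiple of $\delta_j^{\pm1}$ or
$\delta_j^{\pm2}$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo-three}]
We may assume that $u,v,w$ are monomials. Let $\xi,\eta$ be as in \eqref{eq-siegel}.
If $\xi$ were equal to $\eta$, $\sigma\eta$ or $\sigma^2\eta$, then $v/w$, $u/v$ or $u/w$,
respectively, would be rational. So Theorem~\ref{theo-trace} applies. After possibly
interchanging $v$ and $w$, the pair
$$\big([\xi],[\eta]\big)=\big([u]+\zeta[v]+\zeta^2[w],\ [u]+\zeta^2[v]+\zeta[w]\big)$$
equals $(0,3\zeta^k)$ or $\big(\zeta^j(3+\zeta),\,\zeta^k(3+\zeta^2)\big)$ for some $j,k$.

Applying $\sigma$ to the triple multiplies both coordinates by $\zeta$. Replacing
$(u,v,w)$ by $(w,u,v)$ multiplies them by $\zeta$ and $\zeta^2$, respectively. Neither
operation affects the conclusion, so we may assume that $j=k=0$. The pair $([\xi],[\eta])$
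determines $([u],[v],[w])$ up to a common summand. Finally, the triples
$(\delta_0,\delta_1,\delta_2)$ and $(\delta_0^3,\delta_0,1)$ give the pairs $(0,3)$ and
$(3+\zeta,3+\zeta^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-forms}]
Two elements of norm $1$ with a rational quotient are equal. By
Theorem~\ref{theo-three} and \eqref{eq-nonunit}, three distinct dependent units of norm
$1$ are therefore, in some order, in the ratio
$\delta_0:\delta_2:\delta_1=1:\lambda:-(\lambda+1)$.

If $\Nm(\gamma_1X+\gamma_2Y)=1$ has three solutions, it follows that
$\ZZ\gamma_1+\ZZ\gamma_2$ contains $\varepsilon$ and $\varepsilon\lambda$ for a unit
$\varepsilon$ of norm $1$. These two elements are part of a $\ZZ$-basis of $\ZZ[\lambda]$.
Hence they form a basis of $\ZZ\gamma_1+\ZZ\gamma_2$, and the form is equivalent to
$\Nm(X-\lambda Y)=F_n(X,Y)$.
\end{proof}

\subsection{The twisted equations}

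\begin{proof}[Proof of Theorem~\ref{theo-main}]
Put $\alpha=\lambda_0^s\lambda_1^t$ and $\beta=x-\alpha y$. We first show that
$\beta\in G$. If $|m|\leq2n$, this follows from Theorem~\ref{theo-known}(b).

Suppose that all prime factors of $m$ lie in $S_n$. If $p\nmid m$, then $\beta$ is a unit
of $\ZZ_{(p)}[\lambda]$. If $p\in S_n$, then $\ZZ_{(p)}[\lambda]$ is a discrete valuation
ring, and $\sigma$ preserves its valuation. So $\sigma(\beta)/\beta$ is a unit of
$\ZZ_{(p)}[\lambda]$ for every prime $p$, and hence a unit of $\ZZ[\lambda]$. It has norm
$1$, so it equals $\lambda_0^k\lambda_1^l$ for some integers $k,l$. By \eqref{eq-delta}
we have $\lambda_0=\delta_2/\sigma\delta_2$ and $\lambda_1=\delta_0/\sigma\delta_0$.
Thus $\beta\delta_2^k\delta_0^l$ is fixed by $\sigma$, and again $\beta\in G$.

The elements $1,\alpha,\beta$ of $G$ are linearly dependent. No two of them have a
rational quotient, because $\alpha\notin\QQ$ and $xy\neq0$. Theorem~\ref{theo-three}
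leaves two cases.

In the first case $\alpha$ is a rational multiple of a quotient of two of the $\delta_i$.
Comparing norms gives $\alpha=\lambda_j^{\pm1}$ for some $j$. Since
$\delta_0+\delta_1+\delta_2=0$, the element $\beta$ is a rational multiple of $1+\alpha$.
Hence $y=-x$ and $m=x^3\Nm(1+\alpha)=-x^3$. This is the first row of the table.

In the second case, \eqref{eq-nonunit} shows that $\alpha$ is a rational multiple of
$\delta_j^{\pm3}$. By \eqref{eq-delta},
$$\alpha=(\lambda_{j+1}/\lambda_j)^{\pm1}=(1-\delta_j)^{\pm1},$$
and $\beta$ is a rational multiple of $1-\alpha$. Hence $y=x$ and $m=\mp\Delta x^3$.
Using $\lambda_2=(\lambda_0\lambda_1)^{-1}$, we obtain the second and third rows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{amz} F. Amoroso, D. Masser and U. Zannier, Bounded height in pencils of finitely
generated subgroups, \emph{Duke Math. J.} 166 (2017), 2599--2642.

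\bibitem{beukers1} F. Beukers, Fractional parts of powers of rationals,
\emph{Math. Proc. Cambridge Philos. Soc.} 90 (1981), 13--20.

\bibitem{beukers2} F. Beukers, On a sequence of polynomials,
\emph{J. Pure Appl. Algebra} 117/118 (1997), 97--103.

\bibitem{hpz} T. Hilgart, C. Premstaller and V. Ziegler, Complete resolution of a family
of twisted Thue equations, arXiv:2608.20995.

\bibitem{hz1} T. Hilgart and V. Ziegler, On a conjecture of Levesque and Waldschmidt,
arXiv:2306.11331.

\bibitem{hz2} T. Hilgart and V. Ziegler, On a conjecture of Levesque and Waldschmidt II,
arXiv:2404.18642.

\bibitem{hoshi} A. Hoshi, On correspondence between solutions of a family of cubic Thue
equations and isomorphism classes of the simplest cubic fields,
\emph{J. Number Theory} 131 (2011), 2135--2150.

\bibitem{laurent} M. Laurent, Linear forms in two logarithms and interpolation
determinants II, \emph{Acta Arith.} 133 (2008), 325--348.

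\bibitem{lp} F. Lemmermeyer and A. Peth\H{o}, Simplest cubic fields,
\emph{Manuscripta Math.} 88 (1995), 53--58.

\bibitem{lpv} G. Lettl, A. Peth\H{o} and P. Voutier, Simple families of Thue inequalities,
\emph{Trans. Amer. Math. Soc.} 351 (1999), 1871--1894.

\bibitem{lw} C. Levesque and M. Waldschmidt, A family of Thue equations involving powers
of units of the simplest cubic fields, \emph{J. Th\'eor. Nombres Bordeaux} 27 (2015),
537--563.

\bibitem{lu} J. Lu, Weighted unit equations and doubly twisted Thue equations,
arXiv:2611.20024.

\bibitem{mahler} K. Mahler, Ein Beweis des Thue-Siegelschen Satzes \"uber die
Approximation algebraischer Zahlen f\"ur binomische Gleichungen,
\emph{Math. Ann.} 105 (1931), 267--276.

\bibitem{mignotte} M. Mignotte, Verification of a conjecture of E. Thomas,
\emph{J. Number Theory} 44 (1993), 172--177.

\bibitem{mpl} M. Mignotte, A. Peth\H{o} and F. Lemmermeyer, On the family of Thue equations
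$x^3-(n-1)x^2y-(n+2)xy^2-y^3=k$, \emph{Acta Arith.} 76 (1996), 245--269.

\bibitem{okazaki} R. Okazaki, Geometry of a cubic Thue equation,
\emph{Publ. Math. Debrecen} 61 (2002), 267--314.

\bibitem{thomas1979} E. Thomas, Fundamental units for orders in certain cubic number
fields, \emph{J. Reine Angew. Math.} 310 (1979), 33--55.

\bibitem{thomas} E. Thomas, Complete solutions to a family of cubic Diophantine equations,
\emph{J. Number Theory} 34 (1990), 235--250.

\bibitem{tvy} M. Tinkov\'a, R. Visser and P. Yatsyna, Sums of two units in number fields,
arXiv:2502.01345.

\bibitem{vz} I. Vukusic and V. Ziegler, On a family of unit equations over simplest cubic
fields, \emph{J. Th\'eor. Nombres Bordeaux} 34 (2022), 705--718.

\end{thebibliography}

\end{document}
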